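\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\vep}{\varepsilon}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{propo}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}

\title{An integral test for the contact process in a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how thin a space-time wedge can be if the supercritical one-dimensional contact process is to survive in it. For a wedge of nondecreasing width $f(t)$ around a ray whose speed $a$ is strictly between the edge speeds, survival is possible if and only if $\int^\infty e^{-\gamma(a)f(t)}dt<\infty$, where $\gamma(a)$ is a large deviation exponent of the right edge. At the edge speed this is replaced by Kolmogorov's test for Brownian motion. We also give a necessary and sufficient condition for regions with Lipschitz boundaries. As an application, the mean lifetime of the process on an interval of length $N$ is of exact order $e^{\gamma(0)N}$.
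\end{abstract}

\section{Introduction}

In Harris' contact process \cite{Ha} on $\Z$, the state $\xi_t\subset\Z$ is the set of sites infected at time $t$. Each infected site recovers at rate $1$ and infects each of its two neighbors at rate $\lambda$. Write $\xi^A_t$ for the process started from $A$. There is a critical value $\lambda_c\in(0,\infty)$ above which $\xi^{\{0\}}_t$ survives with positive probability, and we fix $\lambda>\lambda_c$ throughout. The right edge $r_t=\max\xi_t^{(-\infty,0]}$ has a speed $\alpha>0$ and a diffusion constant $\sigma>0$:
\begin{equation}\label{speed}
\frac{r_t}{t}\to\alpha\ \text{ a.s.}\qquad\text{and}\qquad
\frac{r_t-\alpha t}{\sigma\sqrt t}\Rightarrow N(0,1).
\end{equation}
The central limit theorem is due to Galves and Presutti \cite{GP}. For the other facts see \cite{L85,L99}.

Given functions $L\le R$ on $[0,\infty)$ and $M\ge0$, consider the region
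\[
\cW=\cW(L,R,M)=\{(x,t)\in\Z\times[0,\infty):\ L(t)\le x\le M+R(t)\}.
\]
The restricted process $\xi^\cW_t$ is obtained by keeping every point outside $\cW$ healthy. We start it with all sites $x$ such that $(x,0)\in\cW$ infected, and put
\[
\theta_M=P(\xi^\cW_t\neq\emptyset\text{ for all }t\ge0).
\]
Cox, Mari\'c and Schinazi \cite{CMS} proved that $\theta_M\to1$ as $M\to\infty$ when $L(t)=\alpha_lt$ and $R(t)=\alpha_rt$ with $0<\alpha_l<\alpha_r<\alpha$. We allow a wedge to open at any rate, and take
\begin{equation}\label{wedge}
L(t)=at-g(t),\quad R(t)=at+h(t),\qquad g,h:[0,\infty)\to[0,\infty)\text{ nondecreasing}.
\end{equation}
Our first result decides survival in all such wedges with $|a|<\alpha$.

\begin{teo}\label{main}
Let $|a|<\alpha$. The limit
\begin{equation}\label{gamma}
\gamma(a)=-\lim_{N\to\infty}\frac1N\log P\bigl(r_t\le |a|t-N\text{ for some }t\ge0\bigr)
\end{equation}
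exists in $(0,\infty)$. Assume \eqref{wedge}. If
\begin{equation}\label{test}
\int_0^\infty e^{-\gamma(a)(g(t)+h(t))}\,dt<\infty,
\end{equation}
then $\theta_M\ge1-Ce^{-\gamma(a)M}$ for a constant $C$ not depending on $M$. If the integral is infinite, then $\theta_M=0$ for every $M$.
\end{teo}

The theorem of \cite{CMS} is the case $a=\alpha_l$, $g=0$, $h(t)=(\alpha_r-\alpha_l)t$. In fact a logarithmic width is enough, and the borderline is decided too: if $g(t)+h(t)=(\log t+\beta\log\log t)/\gamma(a)$ for large $t$, survival is possible exactly when $\beta>1$.

At the edge speed the wedge must be much wider, and only one of its sides matters. Let $B_t$ be a standard Brownian motion. Call $g$ an \emph{upper function} if the event that $\sigma B_t\le g(t)$ for all large $t$ has probability one. Otherwise this event has probability zero.

\begin{teo}\label{edge}
Assume \eqref{wedge} with $a=\alpha$. If $g$ is an upper function, then $\theta_M\to1$ as $M\to\infty$. If it is not, then $\theta_M=0$ for every $M$.
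\end{teo}

\begin{rem}\rm
When $g(t)/\sqrt t$ is eventually positive and nondecreasing, Kolmogorov's test \cite{IM} says that $g$ is an upper function if and only if
\[
\int_1^\infty t^{-3/2}g(t)\,e^{-g(t)^2/(2\sigma^2t)}\,dt<\infty .
\]
The case $a=-\alpha$ follows by reflection. If $|a|>\alpha$ and $g+h=o(t)$, then $\theta_M=0$ by \eqref{speed}. Thus every speed is accounted for.
\end{rem}

We can also dispense with the ray and with monotonicity. Build the graphical representation for all real times, and call an active path \emph{two-sided} if it is defined on all of $\R$ (see Section~\ref{graphical}). For $x,t\in\R$ let
\[
G(x,t)=P\bigl(\text{no two-sided path $\pi$ has $\pi(0)\le x$ and $\pi(t)>0$}\bigr).
\]
This function depends only on $\lambda$, not on the region.

\begin{teo}\label{lipschitz}
Let $L\le R$ be Lipschitz with constant less than $\alpha$. If
\begin{equation}\label{doubletest}
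\int_0^\infty\!\!\int_0^\infty G\bigl(R(s)-L(t),\,t-s\bigr)\,ds\,dt<\infty,
\end{equation}
then $\theta_M\to1$ as $M\to\infty$. If the integral is infinite, then $\theta_M=0$ for every $M$.
\end{teo}

We give two applications. The first makes \eqref{doubletest} explicit when one boundary bends slowly. The second concerns strips of fixed width.

\begin{cor}\label{curved}
In Theorem~\ref{lipschitz}, suppose also that $L$ is $C^2$ with $L''(t)=O((\log t)^{-2})$. Then \eqref{doubletest} is equivalent to
\[
\int_0^\infty e^{-\gamma(L'(t))\,(R(t)-L(t))}\,dt<\infty .
\]
\end{cor}

\begin{cor}\label{lifetime}
Let $|a|<\alpha$, and let $\zeta_N$ be the extinction time of the process restricted to $\{at\le x\le N+at\}$. There are constants $0<c<C<\infty$ such that for all large $N$,
\[
c\,e^{\gamma(a)N}\le E\zeta_N\le C\,e^{\gamma(a)N}.
\]
\end{cor}

\begin{rem}\rm
(1) Survival in linear cones is known for oriented percolation in every dimension; see Couronn\'e \cite[Chapter 5]{Co} and Hartarsky and Szab\'o \cite{HS}. We know of no earlier sharp criterion for the contact process or oriented percolation in wedges of sublinear width.

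(2) Theorem~\ref{main} is modeled on results for non-oriented percolation. The logarithmic threshold there is due to Grimmett \cite{G81,G83}. It was refined by Chayes and Chayes \cite{CC} and by Damron and Lam \cite{DL}, who obtain sharp crossing estimates for thin rectangles. In our setting the dual model is not subcritical: its clusters are infinite, and its connection probabilities decay only in some directions.

(3) For $a=0$, Durrett and Schonmann \cite{DS} proved that $N^{-1}\log\zeta_N$ converges in probability. Corollary~\ref{lifetime} shows that the mean has no subexponential correction. See \cite{Jo} for the corresponding problem on other graphs.

(4) We do not find pointwise asymptotics for $G$, so in general \eqref{doubletest} is less explicit than \eqref{test}. Nor do we treat regions such as $\{0\le x-\alpha t+t^{3/4}\le f(t)\}$ with $f(t)=o(t^{3/4})$, which lie between the regimes of Theorems~\ref{main} and~\ref{edge}.
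\end{rem}

Section~\ref{graphical} sets up the graphical representation and its planar dual. Theorems~\ref{main}, \ref{edge} and~\ref{lipschitz} are proved in Sections~\ref{s:main}, \ref{s:edge} and~\ref{s:lip}, and the corollaries in Section~\ref{s:cor}.

\section{The graphical representation}\label{graphical}

On the time line $\R$ of each site place $\delta$'s at rate $1$, and for each ordered pair of neighbors place arrows at rate $\lambda$, using independent Poisson processes. We call these the \emph{marks}. Almost surely no two marks have the same time. An \emph{active path} on a time interval $J$ is a piecewise constant function $\pi:J\to\Z$ which jumps only along arrows and avoids the $\delta$'s. At a jump time its value may be either end of the arrow. Then $\xi^\cW_t$ is the set of sites reached at time $t$ by active paths from time $0$ which lie in $\cW$. Two active paths cannot change order without meeting, and their pointwise maximum and minimum are active paths.

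We write $c,C$ for positive constants which may change from line to line, and $X\asymp Y$ for $cY\le X\le CY$. We use the following estimates of Durrett and Griffeath \cite{DG} (see also \cite[Section VI.3]{L85}). For finite $A$ and fixed $b<\alpha$,
\begin{align}
P(\xi^A\text{ dies out})&\le Ce^{-c|A|},\label{E1}\\
P(\xi^{\{0\}}_t\ne\emptyset,\ \xi^{\{0\}}\text{ dies out})&\le Ce^{-ct},\label{E2}\\
P(r_t\le bt)&\le Ce^{-ct}.\label{E3}
\end{align}

\paragraph*{Barriers.}
The planar duality we need goes back to Dhar, Barma and Phani \cite{DBP}, and was applied to extinction times in \cite{DS}. Let \emph{gap} $y$ be the space between sites $y$ and $y+1$. A \emph{dual point} $(y,t)$ is gap $y$ at time $t$. A path $\pi$ passes \emph{left} of this point if $\pi(t)\le y$, and \emph{right} of it otherwise. A \emph{barrier} is a finite sequence of steps of the following kinds, where $s<t$:
\begin{enumerate}
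\item up from $(y,s)$ to $(y,t)$, if there is no arrow from $y$ to $y+1$ during $[s,t]$;
\item down from $(y,t)$ to $(y,s)$, if there is no arrow from $y+1$ to $y$ during $[s,t]$;
\item right from $(y,t)$ to $(y+1,t)$, which is always allowed;
\item left from $(y,t)$ to $(y-1,t)$, if there is a $\delta$ at site $y$ at time $t$.
\end{enumerate}

\begin{lemma}\label{duality}
(a) If an active path on $J$ passes left of the initial point of a barrier whose times lie in $J$, then it passes left of the final point.

(b) Let $U,V$ be nonempty sets of dual points. If no barrier goes from $U$ to $V$, then some two-sided path passes left of every point of $U$ and right of every point of $V$.
\end{lemma}

\begin{proof}
Part (a) is immediate for each of the four steps. For (b), let $\cC$ be the set of dual points reached by barriers from $U$, including $U$ itself. Since right steps are free, $\cC=\{(y,t):y\ge\phi(t)\}$ for some $\phi$. As time increases, gap $y$ can leave $\cC$ only at an arrow from $y$ to $y+1$, and can enter $\cC$ only at an arrow from $y+1$ to $y$.

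During any compact time interval there are gaps without arrows arbitrarily far out on both sides. Since $\cC$ contains $U$ and misses $V$, it follows that $\phi$ is locally bounded. Hence $\phi$ is piecewise constant and jumps only along arrows. There is no $\delta$ at $(\phi(t),t)$, since otherwise a left step would put $(\phi(t)-1,t)$ in $\cC$. So $\phi$ is the required path.
\end{proof}

In particular, $G(x,t)$ is the probability of a barrier from $(\lfloor x\rfloor,0)$ to $(0,t)$. It is nonincreasing in $x$. Reversing time and all arrows shows that $G(x,t)=G(x,-t)$.

\paragraph*{Cells.}
Identify $z=(y,n)\in\Z^2$ with the \emph{cell} $\{y\}\times[n,n+1)$ of dual points, which we say is in row $n$. A cell is \emph{clear} if no arrow crosses it. For $E\subset\Z^2$ and $u,v\in E$, write $u\to_Ev$ if $u$ and $v$ are clear and some barrier from $u$ to $v$ stays in the cells of $E$. This relation is transitive. Put
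\[
\tau_E(u,v)=P(u\to_Ev),\qquad\tau=\tau_{\Z^2}.
\]
All these events are increasing in the $\delta$'s and decreasing in the arrows, so they are positively correlated. Consequently the probability of a barrier in $E$ from $u$ to $v$, clear or not, is at most $e^{4\lambda}\tau_E(u,v)$, and
\begin{equation}\label{fkg}
\tau_E(u,z)\,\tau_E(z,v)\le\tau_E(u,v).
\end{equation}
Also $\tau_E(u,v)\ge c$ for nearest neighbors $u,v\in E$. By \eqref{fkg}, moving $u$ or $v$ a bounded number of steps within $E$ changes $\tau_E(u,v)$ by a bounded factor. We call this \emph{finite energy}. It gives
\begin{equation}\label{tauG}
\tau\bigl((y,m),(y',n)\bigr)\asymp G(x,t)\qquad\text{if }x=y-y'+O(1),\ t=n-m+O(1).
\end{equation}

We will apply the BK inequality \cite{BK} to barriers by discretizing time, as in \cite{BG}. Fix a finite box of cells and $\vep=2^{-j}$, and form a directed graph on the points $(y,i\vep)$ in the box. Right edges are open. The left edge from $(y,i\vep)$ is open if site $y$ has a $\delta$ during $[i\vep,(i+1)\vep)$. An up or down edge is open if the corresponding step is allowed. These edges are independent.

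The existence of a barrier between two cells, within a given set of cells, depends only on the order of the marks and the integer times. So, with probability tending to one as $j\to\infty$, barriers and open paths make the same connections between cells of the box. We may therefore cut self-avoiding open paths into edge-disjoint pieces, bound the probability of these pieces by a product, let $j\to\infty$, and then let the box increase to $\Z^2$. All cutting of barriers below is meant in this sense.

\begin{lemma}\label{decay}
For $0<b<\alpha$ we have $G(x,t)\le Ce^{-c(|x|+|t|)}$ whenever $x\ge-b|t|$.
\end{lemma}

\begin{proof}
Let $A^+$ and $A^-$ be the sets of sites in $[1,n]$ from which, at time $0$, there is an infinite active path forward and backward in time, respectively. They are independent. By \eqref{E1}, each misses a given $A\subset[1,n]$ with probability at most $Ce^{-c|A|}$. For small $\vep$ this gives
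\[
P(|A^-|\le\vep n)\le\binom n{\lfloor\vep n\rfloor}Ce^{-c(1-\vep)n}\le Ce^{-c'n},
\]
and therefore
\begin{equation}\label{horizontal}
G(n,0)=P(A^+\cap A^-=\emptyset)\le Ce^{-cn}.
\end{equation}

We may assume $t\ge0$. Adding a down step shows that $e^{-\lambda t}G(x,t)\le G(x,0)$. This proves the lemma for $x\ge C_1t$, if $C_1$ is large. By monotonicity it remains to show that $G(-bt,t)\le Ce^{-ct}$.

Put $\vep=(\alpha-b)/3$. By \eqref{horizontal} and \eqref{E3}, with probability at least $1-Ce^{-ct}$ there are two-sided paths $\pi_1,\pi_2$ and an active path $\pi_3$ on $[0,t]$ such that
\[
\pi_3(0)<-\vep t\le\pi_1(0)\le0,\qquad\lceil bt\rceil<\pi_2(t)\le(b+\vep)t<\pi_3(t).
\]
The path $\max(\pi_1,\min(\pi_2,\pi_3))$ starts at $\pi_1(0)\le0$ and ends at $\max(\pi_1(t),\pi_2(t))>\lceil bt\rceil$. It extends to a two-sided path, and the bound follows by translation invariance.
\end{proof}

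\section{Proof of Theorem~\ref{main}}\label{s:main}

Fix $0<b<\alpha$ and put $\kappa=2b+4$. Unless stated otherwise, constants in this section depend only on $\lambda$ and $b$. The main point is that the probability of a barrier across a region is comparable to the expected number of connected pairs of boundary cells, as long as this number is at most one.

\paragraph*{Corridors.}
Let $L,R:\R\to\R$ be $b$-Lipschitz with $R-L\ge\kappa$. The \emph{corridor} between them is
\[
D=\{(y,n)\in\Z^2:\ \lfloor L(n)\rfloor\le y\le\lfloor R(n)\rfloor\}.
\]
Row $n$ has right end $u_n=(\lfloor R(n)\rfloor,n)$ and left end $v_n=(\lfloor L(n)\rfloor,n)$. Right ends of consecutive rows are joined by a lattice path of bounded length in $D$. By Lemma~\ref{decay} and \eqref{tauG},
\begin{equation}\label{inside}
\tau(u_n,z)\le Ce^{-c|z-u_n|},\qquad\tau(z,v_n)\le Ce^{-c|z-v_n|}\qquad(z\in D).
\end{equation}
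In particular $H(z)=\sum_n\tau(u_n,z)$ and $H'(z)=\sum_n\tau(z,v_n)$ are bounded on $D$.

\begin{lemma}\label{second}
Let $E\subset D$. Let $U\subset E$ be a set of right ends and $V\subset E$ a set of left ends, and put $\Sigma=\sum_{u\in U,v\in V}\tau_E(u,v)$. Then
\[
P(u\to_Ev\text{ for some }u\in U,\ v\in V)\ge c\min(1,\Sigma).
\]
\end{lemma}

\begin{proof}
We may assume that $U$ and $V$ are finite. In this proof $\tau$ means $\tau_E$. We start with a directed version of the tree graph bound of Aizenman and Newman \cite{AN}:
\begin{multline}\label{tree}
P(u\to_Ev,\ u'\to_Ev')\le C\tau(u,v)\tau(u',v')+C\tau(u,v')\tau(u',v)\\
+C\sum_{z,z'\in E}\tau(u,z)\tau(u',z)\tau(z,z')\tau(z',v)\tau(z',v').
\end{multline}
To see this, take self-avoiding barriers $\omega$ from $u$ to $v$ and $\omega'$ from $u'$ to $v'$. If they do not meet, we get the first term. Otherwise let $p$ and $q$ be the first and last points of $\omega'$ that lie on $\omega$. The parts of $\omega'$ before $p$ and after $q$ share no edge with $\omega$ or with each other. If $q$ comes strictly before $p$ on $\omega$, we obtain edge-disjoint barriers from $u$ through $q$ to $v'$ and from $u'$ through $p$ to $v$. This gives the second term. If not, we obtain the five barriers of the last term, where $z$ and $z'$ are the cells of $p$ and $q$.

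Let $X$ be the number of pairs $(u,v)\in U\times V$ with $u\to_Ev$, so that $EX=\Sigma$. By Cauchy--Schwarz and \eqref{inside},
\[
\Bigl(\sum_{u\in U}\tau(u,z)\Bigr)^2\le\sum_{u\in U}\tau(u,z)^{1/2}\sum_{u\in U}\tau(u,z)^{3/2}\le C\sum_{u\in U}\tau(u,z)^{3/2},
\]
and similarly for the sum over $V$. Sum \eqref{tree}, and then use \eqref{fkg} and \eqref{inside}:
\begin{align*}
EX^2&\le C\Sigma^2+C\sum_{u,v}\sum_{z,z'\in E}\tau(u,z)^{3/2}\tau(z,z')\tau(z',v)^{3/2}\\
&\le C\Sigma^2+C\sum_{u,v}\tau(u,v)\sum_{z\in E}\tau(u,z)^{1/2}\sum_{z'\in E}\tau(z',v)^{1/2}
\ \le\ C(\Sigma^2+\Sigma).
\end{align*}
The lemma follows from $P(X>0)\ge(EX)^2/EX^2$.
\end{proof}

Next we bound the cost of confining a barrier. For an interval $J\subset\Z$, let $D_J$ be the union of the rows of $D$ indexed by $J$. Let $\partial D_J$ be the union of the at most two rows of $D$ adjacent to $D_J$.

\begin{lemma}\label{confine}
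We have
\begin{align}
\tau(u_m,v_n)&\le C\sum_{i,j\in\Z}e^{-c|m-i|}\,\tau_D(u_i,v_j)\,e^{-c|j-n|},\label{space}\\
\sum_{m\in J,\,n\in\Z}\tau_D(u_m,v_n)&\le\sum_{m,n\in J}\tau_{D_J}(u_m,v_n)+C\sum_{z\in\partial D_J}H(z)H'(z).\label{time}
\end{align}
\end{lemma}

\begin{proof}
Take a barrier from $u_m$ to $v_n$. Stop it just before it first enters a cell to the left of $D$, if it ever does. Start it just after its last earlier visit to a cell to the right of $D$, if there is one. The resulting piece lies in $D$. It runs from a cell $z$ within distance $b+1$ of the right end $u_i$ of its row to a cell $z'$ within distance $b+1$ of the left end $v_j$ of its row. By the BK inequality,
\[
\tau(u_m,v_n)\le C\sum_{z,z'}\tau(u_m,z)\,\tau_D(z,z')\,\tau(z',v_n),
\]
where the sum is over such cells. Now \eqref{space} follows from \eqref{inside} and finite energy.

For \eqref{time}, a barrier in $D$ which starts in $D_J$ either stays there or visits some $z\in\partial D_J$. In the second case cut it at $z$.
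\end{proof}

\paragraph*{Strips.}
Let $|a|\le b$. A \emph{strip} of width $N\ge\kappa$ is a corridor with $L(t)=x_0+at$ and $R=L+N$, where $x_0\in\R$ is arbitrary. For $N\in\R$ define
\[
\Phi(N)=\Phi_a(N)=\int_\R G(N-at,t)\,dt .
\]
This function is nonincreasing, and $\Phi_a=\Phi_{-a}$. By finite energy and Lemma~\ref{decay}, we have $\Phi(N+1)\asymp\Phi(N)$, and $c^{N+1}\le\Phi(N)\le Ce^{-cN}$ for $N\ge0$. In a strip, \eqref{tauG} gives
\begin{equation}\label{HH}
H(y,n)\asymp\Phi(R(n)-y),\qquad H'(y,n)\asymp\Phi(y-L(n)).
\end{equation}

\begin{propo}\label{pure}
In a strip of width $N$ we have $\sum_n\tau_D(u_m,v_n)\asymp\Phi(N)$ for every $m$. Moreover, there is $\gamma=\gamma(a)\in(0,\infty)$, not depending on $b$, such that
\begin{equation}\label{phi}
\Phi(N)\asymp e^{-\gamma N}\qquad\text{for all }N\ge-\kappa .
\end{equation}
\end{propo}

\begin{proof}
Put $\Sigma_i=\sum_j\tau_D(u_i,v_j)$. By \eqref{HH}, $\Sigma_i\le C\Phi(N)$ for all $i$. Summing \eqref{space} over $n$ gives
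\[
\Phi(N)\le C\sum_ie^{-c|m-i|}\Sigma_i .
\]
The terms with $|m-i|$ greater than a large constant contribute at most $\Phi(N)/2$ to the right side. So $\Sigma_i\ge c\Phi(N)$ for some $i$ within bounded distance of $m$, and finite energy gives $\Sigma_m\ge c\Phi(N)$.

\medskip\noindent{\bf Claim.} $\Phi(N+N')\asymp\Phi(N)\Phi(N')$ for $N,N'\ge\kappa$.
\medskip

In a strip of width $N+N'$, a barrier from $u_0$ to any $v_n$ visits a cell $z$ within bounded distance of the line $L(t)+N'$. Summing over such cells, the BK inequality and \eqref{HH} give
\[
\Phi(N+N')\le C\sum_z\tau(u_0,z)H'(z)\le C\Phi(N)\Phi(N').
\]

For the other direction, let $D'$ be the strip between $at$ and $at+N'$, with ends $u'_n,v'_n$. Let $D$ be the strip between $at+N'+1$ and $at+N+N'+1$. Then $v_n$ is the right neighbor of $u'_n$. The marks used by barriers in $D$, those used by barriers in $D'$, and the $\delta$'s between the two strips are independent.

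By Lemma~\ref{second} and the first part of the proof, with probability at least $c\Phi(N)$ there is an $n$ with $u_0\to_Dv_n$. Choose one using only the marks of $D$. With conditional probability $1-e^{-1}$ there is a $\delta$ between the cells $u'_n$ and $v_n$. Given all this, the expected number of $j$ with $u'_n\to_{D'}v'_j$ is at least $c\Phi(N')$. Each such $j$ satisfies $u_0\to_{\Z^2}v'_j$. Hence
\[
C\Phi(N+N'+1)\ge\sum_j\tau(u_0,v'_j)\ge c\,\Phi(N)\Phi(N'),
\]
which proves the claim.

Thus $\log(C\Phi)$ is subadditive and $\log(c\Phi)$ is superadditive on $[\kappa,\infty)$, and both are locally bounded. By Fekete's lemma, $\gamma=-\lim N^{-1}\log\Phi(N)$ exists and $c\Phi(N)\le e^{-\gamma N}\le C\Phi(N)$ for $N\ge\kappa$. The earlier bounds on $\Phi$ show that $c\le\gamma\le C$, and they extend \eqref{phi} to $N\ge-\kappa$.
\end{proof}

Until the last paragraph of this section, $\gamma$ denotes the constant in \eqref{phi}.

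\begin{propo}\label{fatal}
There is $C_0$ with the following property. Let $N\ge0$, $x_0\in\R$ and $T\ge C_0(N+1)$. For any time interval of length $T$, the probability that no active path stays in $\{0\le x-x_0-at\le N\}$ throughout that interval is at least $c\min(1,Te^{-\gamma N})$.
\end{propo}

\begin{proof}
Let $D$ be the strip between $x_0+at-\kappa$ and $x_0+at+N+\kappa$. Let $J$ index the rows contained in the time interval. By \eqref{HH} and \eqref{phi}, $H(z)H'(z)\le Ce^{-\gamma N}$ on $D$. So \eqref{time} and Proposition~\ref{pure} give
\[
\sum_{m,n\in J}\tau_{D_J}(u_m,v_n)\ge\bigl(c(T-2)-C(N+1)\bigr)e^{-\gamma N}\ge c'Te^{-\gamma N}
\]
if $C_0$ is large. A path as in the statement passes left of the cells $u_m$ and right of the cells $v_n$ for $m,n\in J$. Apply Lemma~\ref{second} and Lemma~\ref{duality}(a).
\end{proof}

\paragraph*{Survival of $\xi^\cW_t$.}
For any region $\cW(L,R,M)$ consider the sets of dual points
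\[
U=\{(\lfloor M+R(t)\rfloor-1,t):t\ge0\},\qquad V=\{(\lceil L(t)\rceil,t):t\ge0\}.
\]
If no barrier goes from $U$ to $V$, Lemma~\ref{duality}(b) gives an active path with $L(t)+1\le\pi(t)\le M+R(t)-1$ for all $t\ge0$. This path lies in $\cW$, including both ends of each of its arrows. Therefore
\begin{equation}\label{first}
1-\theta_M\le C\sum_{u,v}\tau(u,v),
\end{equation}
where $u$ runs over the cells meeting $U$ and $v$ over the cells meeting $V$.

Now assume \eqref{wedge} with $|a|\le b$, and put $f=g+h$. Consider the terms of \eqref{first} with $u$ in row $m$ and $v$ in a row $n\ge m$. By the monotonicity of $g$ and $h$,
\[
u=(\lfloor M+am+h(m)\rfloor+i,\ m),\qquad v=(\lfloor an-g(m)\rfloor-j,\ n)
\]
with integers $i,j\ge-b-2$. For fixed $m,i,j$, the sum over $n$ is at most $C\Phi(M+f(m)+i+j)$. The terms with $m>n$ are bounded in the same way, using $g(n)$ and $h(n)$ and summing over $m$. By \eqref{phi},
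\[
1-\theta_M\le Ce^{-\gamma M}\sum_{m\ge0}e^{-\gamma f(m)}\le Ce^{-\gamma M}\Bigl(1+\int_0^\infty e^{-\gamma f(t)}dt\Bigr).
\]

\paragraph*{Extinction of $\xi^\cW_t$.}
Suppose that $\int_0^\infty e^{-\gamma f}dt=\infty$, and put $N_k=M+f(2^{k+1})$. Since $f$ is nondecreasing, $\sum_k2^ke^{-\gamma N_k}=\infty$. The terms with $2^k<C_0(N_k+1)$ have a finite sum, so we may discard them.

During $[2^k,2^{k+1}]$ the wedge lies between two lines of speed $a$ at distance $N_k$. For each remaining $k$, Proposition~\ref{fatal} shows that with probability at least $c\min(1,2^ke^{-\gamma N_k})$ no active path stays between these lines during $[2^k,2^{k+1}]$. These events are independent and their probabilities have infinite sum. Hence $\theta_M=0$.

\paragraph*{The exponent.}
It remains to show that $\gamma$ is given by \eqref{gamma}. We may assume $a\ge0$. Let $q(N)$ be the probability in \eqref{gamma}. If $r_t\le at-N$, then Lemma~\ref{duality}(b) gives a barrier from $(0,0)$ to $(\lfloor at-N\rfloor,t)$. So $q(N)\le C\Phi(N)\le Ce^{-\gamma N}$.

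Conversely, fix $N\ge1$. By Lemma~\ref{decay} and \eqref{phi}, at least half of the integral defining $\Phi(N)$ comes from $|t|\le CN$. So for some $t$ we have $G(N-at,t)\ge ce^{-\gamma N}/N$. Since $G$ is even in its second argument and nonincreasing in its first, we may take $t\ge0$. Put $x=\lceil N-at\rceil$. For large $S$, a barrier from $(0,0)$ to $(-x,t)$ with all its times in $[-S,t+S]$ has probability at least $c'e^{-\gamma N}/N$.

Join $k$ translates of such a barrier, and add an up step of length $S$ at each end. By positive correlations and Lemma~\ref{duality}(a),
\[
q(kN)\ge P(r_{kt+2S}\le-kx)\ge e^{-2\lambda S}\bigl(c'e^{-\gamma N}/N\bigr)^k .
\]
Since $q$ is monotone, $\liminf_{n\to\infty}n^{-1}\log q(n)\ge-\gamma+N^{-1}\log(c'/N)$. Letting $N\to\infty$ completes the proof. \qed

\section{Proof of Theorem~\ref{edge}}\label{s:edge}

We begin with a quantitative form of \eqref{speed}. It uses Kuczek's break points \cite{Ku}, whose construction we recall.

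\begin{lemma}\label{coupling}
For each $T\ge1$ the graphical representation can be coupled with a standard Brownian motion $B$ so that the following holds with probability at least $1-C/T$. There is an active path $\pi$ on $[0,T]$ with $\pi(0)\le0$ and $\pi(T)=r_T$, and for all $t\le T$,
\[
|r_t-\alpha t-\sigma B_t|\le T^{1/3},\qquad|\pi(t)-r_t|\le T^{1/3}.
\]
\end{lemma}

\begin{proof}
Call an integer $n\ge0$ a \emph{break time} if the process started from the single point $(r_n,n)$ survives. Let $S_0<S_1<\cdots$ be the break times. To find one, test an integer $n$, and if the process from $(r_n,n)$ dies at time $s$, test $\lceil s\rceil$ next. Each test succeeds with the same positive probability, independently of the past. By \eqref{E2}, the wait for a break time after any given integer has an exponential tail.

As long as the process started from $(r_m,m)$ is alive, its rightmost site is $r_t$, as one sees by taking the maximum of two paths. So if $n$ is a break time, an integer $m<n$ is one exactly when the process from $(r_m,m)$ is alive at time $n$. This depends only on the marks before time $n$. It follows that the future seen from $(r_{S_i},S_i)$ is independent of the past, and has the law of the graphical representation conditioned on survival of $\xi^{\{0\}}$. Hence the pairs
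\[
(S_i-S_{i-1},\ r_{S_i}-r_{S_{i-1}}),\qquad i\ge1,
\]
are i.i.d. In time $t$, the descendants of a point move at most a Poisson$(\lambda t)$ distance in each direction, so both coordinates have exponential tails.

Put $\mu=E(S_1-S_0)$ and $Y_i=r_{S_i}-r_{S_{i-1}}-\alpha(S_i-S_{i-1})$. Since $r_t/t\to\alpha$, we have $EY_1=0$. The pairs above take the values $(1,0)$ and $(1,1)$ with positive probability, so $\sigma^2:=\operatorname{Var}(Y_1)/\mu>0$. The lemma will show that this is the $\sigma$ of \eqref{speed}. By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}, there is a coupling under which
\[
\max_{i\le T}|Y_1+\dots+Y_i-\sigma B_{i\mu}|\le C\log T
\]
with probability at least $1-C/T$ for large $T$. By standard tail bounds and \eqref{E1}, the following also hold with probability at least $1-C/T$:
\begin{enumerate}
\item $S_0\le T^{1/4}$, and $S_{i+1}-S_i\le T^{1/4}$ and $|S_i-i\mu|\le T^{0.55}$ for all $i\le T$;
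\item $|B_s-B_t|\le T^{0.3}$ whenever $s,t\le\mu T$ and $|s-t|\le2T^{0.55}$;
\item the process started from $[-T^{1/4},0]$ survives;
\item no active path from a point of $[-T^{1/4},0]\times\{0\}$, or from $(r_{S_i},S_i)$ with $i\le T$, moves more than $T^{0.3}$ within time $T^{1/4}$.
\end{enumerate}
By item 3, every point $(r_t,t)$ is reached from $[-T^{1/4},0]\times\{0\}$. Let $\pi$ start in that set, pass through the points $(r_{S_i},S_i)$ with $S_i\le T$, and end at $(r_T,T)$. Comparing time $t$ with the last break time before it, or with time $0$ if there is none, shows that both differences in the lemma are $O(T^{0.3})$. This suffices for large $T$, and bounded $T$ is covered by increasing $C$.
\end{proof}

Let $\psi(t)=(1+t)^{0.49}-1$. Since $\int_0^\infty\psi'(t)^2dt<\infty$, the Cameron--Martin theorem shows that the laws of $\sigma B$ and $\sigma B\pm\psi$ on the whole half-line are equivalent. Therefore
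\begin{equation}\label{CM}
g\text{ is an upper function}\iff g+\psi\text{ is}\iff g-\psi\text{ is}.
\end{equation}

Put $t_k=k^6$ and $\Delta_k=t_{k+1}-t_k$, so that $\Delta_k\asymp k^5$ and $\psi(t_k)\sim k^{2.94}$. In each half of the proof we will choose integers $x_k$, with $x_k$ determined by the marks before time $t_k$. Start a process from $(-\infty,x_k]$ at time $t_k$, and let $x_k+r^k_s$ be its right edge at time $t_k+s$.

The marks in $[t_k,t_{k+1}]$, seen from $(x_k,t_k)$, are independent for different $k$ and have their original law. Apply Lemma~\ref{coupling} to each of these slabs independently, and join the Brownian pieces into one Brownian motion $B$. By Borel--Cantelli, almost surely, with random implied constants,
\begin{equation}\label{steps}
r^k_s-\alpha s=\sigma(B_{t_k+s}-B_{t_k})+O(k^{5/3}),\qquad B_{t_k+s}-B_{t_k}=o(k^{2.6}),
\end{equation}
uniformly in $0\le s\le\Delta_k$. Moreover, for all large $k$ there is an active path $\pi_k$ on $[t_k,t_{k+1}]$ with
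\begin{equation}\label{pik}
\pi_k(t_k)\le x_k,\qquad\pi_k(t_{k+1})=x_k+r^k_{\Delta_k},\qquad|\pi_k(t)-x_k-\alpha(t-t_k)|\le k^{2.6}.
\end{equation}

\paragraph*{Extinction.}
Let $x_1$ be the right edge at time $1$ of the unrestricted process started from $(-\infty,M+h(0)]$, and put $x_{k+1}=x_k+r^k_{\Delta_k}$. By monotonicity and \eqref{steps}, for $t\in[t_k,t_{k+1}]$ every site of $\xi^\cW_t$ is at most
\[
x_k+r^k_{t-t_k}=\alpha t+\sigma B_t+O(k^{8/3}).
\]
Every such site is also at least $\alpha t-g(t)$. So survival forces $-\sigma B_t\le g(t)+\psi(t)$ for all large $t$. If $g$ is not an upper function, this has probability zero by \eqref{CM}.

\paragraph*{Survival.}
Suppose that $g$ is an upper function. We may assume $h=0$. We now hold the starting points back from the right boundary, by setting $x_1=0$ and
\[
x_{k+1}=\min\bigl\{x_k+r^k_{\Delta_k}-k-1,\ \lfloor\alpha t_{k+1}-k^{2.8}\rfloor\bigr\}.
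\]
Put $y_k=x_k-\alpha t_k$ and $Z_t=\max_{s\le t}B_s-B_t$. By \eqref{steps},
\[
y_{k+1}=\min\bigl\{y_k+\sigma(B_{t_{k+1}}-B_{t_k})+O(k^{5/3}),\ -k^{2.8}+O(1)\bigr\}.
\]
Iterating this gives
\begin{equation}\label{reflect}
-\sigma Z_{t_k}-O(k^{2.8})\le y_k\le-(k-1)^{2.8}.
\end{equation}
The upper bound and \eqref{pik} show that, for large $k$,
\begin{equation}\label{gap}
k<\pi_k(t_{k+1})-x_{k+1}\le2k^{2.6},\qquad y_{k+1}-y_k=O(k^{2.6}).
\end{equation}

We connect $\pi_k$ to $\pi_{k+1}$ by a nearly vertical path. Fix $x\in\Z$. By Lemmas~\ref{duality}(b) and~\ref{decay}, with probability at least $1-Ck^{2.7}e^{-ck}$ some two-sided path stays in $(x,x+k]$ whenever $|t-t_{k+1}|\le k^{2.7}$. By Borel--Cantelli, for all large $k$ this holds for every $|x|\le k^7$, and hence for $x=x_{k+1}$. Call the resulting path $\eta_k$.

At time $t_{k+1}$ we have $\pi_{k+1}<\eta_k<\pi_k$. By \eqref{pik} and \eqref{gap}, for large $k$ we have $\pi_k<\eta_k$ at time $t_{k+1}-k^{2.7}$, and $\eta_k<\pi_{k+1}$ at time $t_{k+1}+k^{2.7}$. So $\eta_k$ meets $\pi_k$ and then $\pi_{k+1}$ within this time window. For a large $k_0$, follow $\eta_{k_0}$ from time $0$, and then $\pi_{k_0+1},\eta_{k_0+1},\pi_{k_0+2},\dots$, switching at these meetings. This gives an active path $\pi$ on $[0,\infty)$ with
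\[
\pi(t)-\alpha t=y_k+O(k^{2.7}),\qquad t\in[t_k,t_{k+1}].
\]
By \eqref{reflect} and \eqref{steps}, for all large $t$,
\[
-\sigma Z_t-\psi(t)\le\pi(t)-\alpha t\le0 .
\]
By L\'evy's theorem, the process $Z$ has the law of $|B|$. So \eqref{CM} gives $\sigma Z_t+\psi(t)\le g(t)$ for all large $t$, almost surely.

Thus almost surely there is an integer $m$ such that $\pi$ lies in $\{\alpha t-g(t)-m\le x\le\alpha t+m\}$ for all $t\ge0$. By translation invariance, $\theta_{2m}\to1$. Since $\theta_M$ is nondecreasing in $M$, the proof is complete. \qed

\section{Proof of Theorem~\ref{lipschitz}}\label{s:lip}

Let $b\in(0,\alpha)$ be a Lipschitz constant for $L$ and $R$. Each of the sets $U,V$ in \eqref{first} meets a bounded number of cells in each row. So by \eqref{tauG},
\[
1-\theta_M\le C\int_0^\infty\!\!\int_0^\infty G\bigl(M+R(s)-L(t),\,t-s\bigr)\,ds\,dt .
\]
If \eqref{doubletest} holds, the right side tends to zero by Lemma~\ref{decay} and dominated convergence.

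Suppose now that the integral in \eqref{doubletest} is infinite, and fix $M$. Extend $L$ and $R$ to be constant for $t\le0$, and let $D$ be the corridor between $L-\kappa$ and $M+R+\kappa$. By \eqref{tauG} and finite energy, $\sum_{m,n\ge0}\tau(u_m,v_n)=\infty$. Hence \eqref{space} gives
\[
\sum_{i\in\Z}w_i\sum_{j\in\Z}\tau_D(u_i,v_j)=\infty,\qquad\text{where }w_i=\sum_{m\ge0}e^{-c|m-i|}.
\]
The $w_i$ and the inner sums are bounded, and $\sum_{i<T}w_i<\infty$ for every integer $T\ge0$. Therefore
\[
\sum_{i\ge T}\sum_{j\in\Z}\tau_D(u_i,v_j)=\infty .
\]
Apply \eqref{time} with $J=[T,\infty)$. Its last term is finite, because $\partial D_J$ is a single row. So $\sum_{m,n\in J}\tau_{D_J}(u_m,v_n)=\infty$. By monotone convergence there is a finite $T'$ with
\[
\sum_{T\le m,n\le T'}\tau_{D_{[T,T']}}(u_m,v_n)\ge1 .
\]
By Lemmas~\ref{second} and~\ref{duality}(a), with probability at least $c$ no active path stays in $\cW$ throughout $[T,T'+1]$. The constant $c$ does not depend on $T$. Repeating the argument gives infinitely many disjoint time intervals with this property. They are independent, so $\theta_M=0$. \qed

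\section{Proofs of Corollaries~\ref{curved} and~\ref{lifetime}}\label{s:cor}

\begin{proof}[Proof of Corollary~\ref{curved}]
Let $b<\alpha$ be as in Section~\ref{s:lip}, and put
\[
F(s)=\int_0^\infty G(R(s)-L(t),t-s)\,dt .
\]
Since $R(s)-L(t)\ge-b|t-s|$, Lemma~\ref{decay} shows that $F$ is bounded. It also shows that, for a large constant $C_1$, the range $|t-s|>C_1\log s$ contributes $O(s^{-2})$ to $F(s)$.

On the remaining range, Taylor's formula gives
\[
R(s)-L(t)=N-a(t-s)+O(1),\qquad\text{where }N=R(s)-L(s),\ a=L'(s).
\]
By \eqref{tauG}, the error $O(1)$ changes $G$ by a bounded factor. The range $|t|>C_1\log s$ likewise contributes $O(s^{-2})$ to $\Phi_a(N)$. Thus for large $s$,
\[
c\,\Phi_a(N)-Cs^{-2}\le F(s)\le C\Phi_a(N)+Cs^{-2}.
\]
The constants in \eqref{phi} are uniform in $|a|\le b$, and $\gamma$ is measurable because it is monotone in $|a|$ by \eqref{gamma}. Integrating over $s$ proves the corollary.
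\end{proof}

\begin{proof}[Proof of Corollary~\ref{lifetime}]
Write $\gamma=\gamma(a)$. For large $N$, Proposition~\ref{fatal} applies with $T=e^{\gamma N}$. Applying it to consecutive intervals of this length gives $P(\zeta_N>kT)\le(1-c)^k$. Hence $E\zeta_N\le Ce^{\gamma N}$.

For the lower bound, use the argument for \eqref{first} with $U$ and $V$ restricted to times in $[0,T]$. Together with \eqref{phi} it gives $P(\zeta_N<T)\le C(T+1)e^{-\gamma N}$ for every $T$. For $T=\vep e^{\gamma N}$ with $\vep$ small and $N$ large, this is at most $1/2$. Hence $E\zeta_N\ge\frac\vep2e^{\gamma N}$.
\end{proof}

\end{document}
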